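# The exact periods of irreducible modular and quantum characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiebig showed that, for fixed $\nu$, the multiplicity $\dim L(\lambda)_{\lambda-\nu}$ is a periodic function of the highest weight $\lambda$, under a bound on $\nu$. We determine the full group of periods of this function for every finite root system, every field, every quantum parameter and every $\nu$. For all symmetrizable Kac–Moody types we determine the exact periods of truncated characters and of subquotients of category $\mathcal O$. We also give a necessary and sufficient condition for periodicity at an individual highest weight.

## 1. Introduction

### Setting

Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with positive integers $d_i$ such that $d_ia_{ij}=d_ja_{ji}$. Let $X$ be a weight lattice, with linearly independent simple roots $\alpha_i$, coroots satisfying $\langle\alpha_j,\alpha_i^\vee\rangle=a_{ij}$, and fundamental weights $\varpi_i$. Write
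$$\lambda_i=\langle\lambda,\alpha_i^\vee\rangle\quad(\lambda\in X),\qquad \nu=\sum_i c_i(\nu)\alpha_i\quad\Big(\nu\in Q^+=\sum_i\mathbb Z_{\ge0}\alpha_i\Big).$$

Let $K$ be a field of characteristic $p\ge 0$ and let $q\in K^\times$. Let $L(\lambda)$ be the simple module of highest weight $\lambda\in X$ for Lusztig's divided power quantum group over $(K,q)$. The case $q=1$ is the modular case. Put
$$m_\nu(\lambda)=\dim L(\lambda)_{\lambda-\nu},\qquad \operatorname{Per}(\nu)=\{\gamma\in X: m_\nu(\lambda+\gamma)=m_\nu(\lambda)\text{ for all }\lambda\in X\}.$$

### Previous results

The following results concern finite root systems.

* The main theorem of Fiebig [F1] states that $lX\subseteq\operatorname{Per}(\nu)$ if $c_i(\nu)<l$ for all $i$ and the cyclotomic polynomial $\sigma_l$ vanishes at $q$. He traces the case $q=1$, $l=p$ to Jantzen [J]. The statement needs a restriction on the order of $q$, as explained below.
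* Andersen [A] proved Steinberg's tensor product theorem for all integral highest weights when $q$ has odd order (prime to $3$ in type $G_2$). He derived the modular periodicity from it, with the same bound. Negron [N] proved the tensor product theorem for dominant weights at arbitrary roots of unity in characteristic $0$. Fiebig [F3] gave a proof by binomial identities in simply laced type.
* For $q=1$ and $p>0$, Fiebig [F2] lifted the periodicity under $p^rX$ to equivalences between subquotients of category $\mathcal O$.

These periodicity theorems give sufficient conditions, with one modulus for all simple roots. They do not determine $\operatorname{Per}(\nu)$.

### New results

Put $q_i=q^{d_i}$, and let $\ell_i\in\{1,2,\dots,\infty\}$ be the multiplicative order of $q_i^2$. The *scales* of $q_i$ are defined as follows:

* if $\ell_i<\infty$ and $p>0$, they are $\ell_i,\ \ell_ip,\ \ell_ip^2,\dots$;
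* if $\ell_i<\infty$ and $p=0$, the only scale is $\ell_i$;
* if $\ell_i=\infty$, there are none.

Set $P_i(0)=1$. For $n\ge1$ let $P_i(n)$ be the smallest scale of $q_i$ greater than $n$, or $0$ if there is none. Define
$$\Lambda_\nu=\{\gamma\in X:\ \gamma_i\in P_i(c_i(\nu))\,\mathbb Z\ \text{ for all } i\}.$$

**Theorem A.** *For every finite root system, every $(K,q)$ and every $\nu\in Q^+$,*
$$\operatorname{Per}(\nu)=\Lambda_\nu .$$
*The same holds in Kac–Moody type if the support of $\nu$ is of finite type.*

For example, take type $A_2$, $q=1$, $p=2$ and $\nu=\alpha_1+100\alpha_2$. Then [F1] gives the periods $128X$, while the full group is $2\mathbb Z\varpi_1\oplus128\mathbb Z\varpi_2$.

**Corollary.** *Let the root system be finite, let $\sigma_l(q)=0$, and let $o$ be the order of $q$. Then $lX\subseteq\operatorname{Per}(\nu)$ if and only if*
$$c_i(\nu)<l/\gcd(o,2d_i)\quad\text{for all } i.$$

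When all these gcds equal $1$, this is Fiebig's theorem together with its converse. Otherwise it corrects the statement in the February 2021 version of [F1]. For instance, take $\mathfrak{sl}_2$, $K=\mathbb C$, $q=\sqrt{-1}$ and $l=4$. Then $m_{2\alpha}(0)=0$, but $m_{2\alpha}(4\varpi)=1$ because ${4\brack 2}_q=2$.

The next two theorems hold in every symmetrizable type.

Let $\dot U$ be Lusztig's modified form over $(K,q)$, with idempotents $1_\mu$ for $\mu\in X$. Let $\Omega\subseteq X$ be nonempty and *convex*: if $\mu\le\xi\le\mu'$ and $\mu,\mu'\in\Omega$, then $\xi\in\Omega$. Put $\Omega^\downarrow=\Omega-Q^+$ and
$$A_\Omega=\bigoplus_{\mu,\mu'\in\Omega}1_\mu\Big(\dot U\big/(1_\xi:\xi\notin\Omega^\downarrow)\Big)1_{\mu'} .$$
Unital $A_\Omega$-modules form the Serre quotient of the category of weight modules with weights in $\Omega^\downarrow$ by those with no weight in $\Omega$. This is the kind of subquotient studied in [F2].

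Let $w_i$ be the largest $k$ such that $\mu,\mu+k\alpha_i\in\Omega$ for some $\mu$. We assume that all $w_i$ are finite, and put $w=\sum w_i\alpha_i$.

**Theorem B.** *For $\gamma\in X$ the following are equivalent.*

1. *$\gamma\in\Lambda_w$.*
2. *For every $\lambda\in X$ there is an algebra isomorphism $A_{\Omega+\lambda}\to A_{\Omega+\lambda+\gamma}$ with $1_\mu\mapsto1_{\mu+\gamma}$.*

*Moreover, $\bigcap_{0\le\eta\le\nu}\operatorname{Per}(\eta)=\Lambda_\nu$ for every $\nu\in Q^+$.*

Now suppose that $q$ is a root of unity. Put $N_i=\ell_ip^r$ for a fixed $r\ge0$ if $p>0$, and $N_i=\ell_i$ if $p=0$. Let
$$X_N=\{\gamma\in X:N_i\mid\gamma_i\text{ for all }i\},\qquad Q_N^+=\sum_i\mathbb Z_{\ge0}N_i\alpha_i .$$
Every coset of $X_N$ contains a weight $\lambda^0$ with $0\le\lambda^0_i<N_i$ for all $i$.

**Theorem C.** *The function $m_\nu$ is constant on $\lambda^0+X_N$ if and only if no $\lambda^0-\nu+\eta$ with $0\ne\eta\in Q_N^+$ is a weight of $L(\lambda^0)$. This holds for all cosets if and only if $c_i(\nu)<N_i$ for all $i$.*

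On a single coset, then, no bound on $\nu$ is necessary. For $\mathfrak{sl}_{2k}$ with $N_i\ge2$, the condition holds whenever $\lambda^0=\varpi_k$ and $\varpi_k-\nu$ is a weight of $L(\varpi_k)$, although $c_k(\nu)$ can be as large as $k$.

Theorem A is the main result. In the cases covered by [A], Theorem C is a short consequence of the tensor product theorem. We do not decide whether $\operatorname{Per}(\nu)=\Lambda_\nu$ for a single $\nu$ whose support is not of finite type.

## 2. Preliminaries

Write ${x\brack r}_t$ for the symmetric Gaussian binomial coefficient evaluated at $t\in K^\times$, where $x\in\mathbb Z$ and $r\ge0$. Abbreviate ${x\brack r}_{q_i}$ to ${x\brack r}_i$. Recall that ${-1\brack r}_t=(-1)^r$, and that ${x\brack r}_t=0$ for $0\le x<r$. The next lemma collects standard forms of the $q$-Lucas theorem.

**Lemma 1.** *Let $\ell$ be the order of $t^2$. In (a)–(c), let $N$ be a scale of $t$ and let $a\in\mathbb Z$.*

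* *(a) For $r<N$ and $x\in\mathbb Z$ we have ${x+aN\brack r}_t=t^{aNr}{x\brack r}_t$, and $t^N=\pm1$.*
* *(b) For $0\le x,r<N$ and $b\ge0$, the element ${x+aN\brack r+bN}_t$ is a nonzero multiple of ${x\brack r}_t\binom ab$.*
* *(c) ${aN-1\brack k}_t\ne0$ if and only if $\binom{a-1}{\lfloor k/N\rfloor}\neq0$ in $K$.*
* *(d) For $k<\ell$, we have ${x-1\brack k}_t=0$ if and only if $t^{2(x-k')}=1$ for some $1\le k'\le k$.*

*Proof.* Put $B_x(z)=\sum_r t^{r(x-1)}{x\brack r}_tz^r$. Pascal's rule gives $B_{x+1}=(1+t^{2x}z)B_x$ for all $x\in\mathbb Z$. The product of $\ell$ consecutive factors $1+t^{2x}z$ is $1-(-z)^\ell$. Since $N/\ell$ is $1$ or a power of $p$, we get
$$B_{x+aN}=\big(1-(-z)^N\big)^aB_x .$$
Comparing coefficients gives (a) and (b). By (a), ${N-1\brack r}_t=\pm1$ for $r<N$, so (b) gives (c). Part (d) follows from the product formula for ${x-1\brack k}_t$, whose denominator is nonzero. ∎

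We use the following standard facts [L2, Chapters 3, 23, 31]. Let $U^+$ and $U^-$ be the algebras generated by the divided powers $E_i^{(a)}$ and $F_i^{(a)}$, respectively. Multiplication gives a linear isomorphism
$$\bigoplus_{\xi\in X} U^-\otimes K1_\xi\otimes U^+\to\dot U.$$
For $i\ne j$ the elements $E_i^{(a)}$ and $F_j^{(b)}$ commute, and
$$E_i^{(a)}F_i^{(b)}1_\mu=\sum_{r=0}^{\min(a,b)}{\mu_i+a-b\brack r}_iF_i^{(b-r)}E_i^{(a-r)}1_\mu. \tag{1}$$
On a tensor product of weight vectors, $E_i^{(a)}$ acts by $\sum_b q^{*}E_i^{(b)}\otimes E_i^{(a-b)}$, where each $q^*$ is a power of $q$. The same holds for $F_i^{(a)}$.

Let $v_\lambda$ generate the Verma module $\Delta(\lambda)$. Then $m_\nu(\lambda)$ is the rank of the pairing
$$U^+_\nu\times U^-_{-\nu}\to K,\qquad xy\,v_\lambda=\langle x,y\rangle_\lambda\, v_\lambda .$$
On monomials this pairing is computed from the commutation relations alone. Hence $m_\nu(\lambda)$ depends only on the $a_{ij}$, $q_i$ and $\lambda_i$ with $i,j$ in the support of $\nu$. It is multiplicative over the connected components of the support.

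**Lemma 2.** *If $\prod_i{\lambda_i\brack c_i(\nu)}_i\ne0$, then $m_\nu(\lambda)\neq0$. For $\nu=n\alpha_i$ the converse also holds.*

*Proof.* Number $I=\{1,\dots,k\}$ and write $c_i=c_i(\nu)$. Commuting $E_1^{(c_1)}$ to the right, then $E_2^{(c_2)}$, and so on, gives
$$E_k^{(c_k)}\cdots E_1^{(c_1)}F_k^{(c_k)}\cdots F_1^{(c_1)}v_\lambda=\prod_i{\lambda_i\brack c_i}_iv_\lambda .$$
For $\nu=n\alpha_i$ this is the only entry of the pairing. ∎

## 3. The elements of $\Lambda_\nu$ are periods

We prove (1)⇒(2) of Theorem B. As in [F1], the argument rests on relation (1). Translating $\Omega$ does not change $w$, so we may take $\lambda=0$.

By the triangular decomposition,
$$\dot U1_\xi U^+\subseteq\sum_{\xi'\ge\xi}U^-1_{\xi'}U^+,\qquad U^-1_\xi\dot U\subseteq\sum_{\xi'\ge\xi}U^-1_{\xi'}U^+ .$$
The complement of $\Omega^\downarrow$ is upward closed. So the ideal generated by the $1_\xi$ with $\xi\notin\Omega^\downarrow$ is $\bigoplus_{\xi\notin\Omega^\downarrow}U^-1_\xi U^+$. By convexity,
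$$A_\Omega=\bigoplus_{\mu,\xi,\mu'\in\Omega}U^-_{\mu-\xi}\otimes K1_\xi\otimes U^+_{\xi-\mu'}. \tag{2}$$
Convexity also gives $c_i(\xi-\mu')\le w_i$ whenever $\mu'\le\xi$ both lie in $\Omega$.

Let $\gamma\in\Lambda_w$. Define a character $\chi$ of the root lattice by $\chi(\alpha_i)=q_i^{\gamma_i}$ if $w_i>0$, and $\chi(\alpha_i)=1$ otherwise. Then $\chi^2=1$. By (2), the formula
$$\phi(y1_\xi x)=\chi(\deg x)\,y1_{\xi+\gamma}x$$
defines a linear bijection $A_\Omega\to A_{\Omega+\gamma}$.

To see that $\phi$ is multiplicative, take two composable elements $y1_\xi x$ and $y'1_{\xi'}x'$ of (2), where $x,x',y,y'$ are monomials in divided powers. The commutation relations give
$$xy'1_{\xi'}=\sum_k z_k\,y_kx_k1_{\xi'},\qquad \deg x_k=\deg x-\kappa_k,$$
with monomials $x_k\in U^+$ and $y_k\in U^-$. Each $z_k$ is a product of coefficients ${\xi'_i+e\brack r}_i$, where $e$ does not depend on $\xi'$ and $r\le c_i(\deg x)\le w_i$. The corresponding elements $r\alpha_i$ sum to $\kappa_k$.

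By Lemma 1(a), replacing $\xi'$ by $\xi'+\gamma$ multiplies $z_k$ by $\chi(\kappa_k)$. Since
$$\chi(\deg x)\chi(\deg x')\chi(\kappa_k)=\chi(\deg x_kx'),$$
the map $\phi$ respects the product term by term. Terms whose middle weight leaves $\Omega$, respectively $\Omega+\gamma$, vanish on both sides. This proves (1)⇒(2).

For $\lambda\in\Omega$, formula (2) gives
$$\bigoplus_{\mu\in\Omega}\Delta(\lambda)_\mu\cong A_\Omega1_\lambda\Big/\sum_{\xi\in\Omega,\ \xi>\lambda}A_\Omega1_\xi A_\Omega1_\lambda .$$
This module is generated by its one-dimensional $\lambda$-weight space, so it has a unique simple quotient. That quotient is $\bigoplus_{\mu\in\Omega}L(\lambda)_\mu$, because a nonzero idempotent truncation of a simple module is simple.

Consequently, *any* isomorphism $A_\Omega\to A_{\Omega+\gamma}$ with $1_\mu\mapsto1_{\mu+\gamma}$ forces
$$\dim L(\lambda)_\mu=\dim L(\lambda+\gamma)_{\mu+\gamma}\qquad(\lambda,\mu\in\Omega). \tag{3}$$
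For the interval $\Omega=[\lambda-\nu,\lambda]$ we have $w=\nu$. Therefore
$$\Lambda_\nu\subseteq\operatorname{Per}(\nu)\quad\text{in every symmetrizable type.} \tag{4}$$

## 4. Proof of Theorem C

We have $q_i^{2a_{ij}\ell_j}=q_j^{2a_{ji}\ell_j}=1$. Thus $N_i\mid a_{ij}N_j$, and so $Q_N^+\subseteq X_N$.

**Lemma 3.** *If $\gamma\in X_N$ and $m_\eta(\gamma)\ne0$, then $\eta\in Q_N^+$.*

*Proof.* Take a counterexample $\eta$ of minimal height. There is a nonzero vector $z=F_j^{(b)}y\in L(\gamma)_{\gamma-\eta}$ with $b>0$ and $y$ a weight vector. By simplicity, $E_i^{(a)}z\ne0$ for some $i$ and some $a>0$.

By minimality, $\eta-b\alpha_j$ and $\eta-a\alpha_i$ both lie in $Q_N^+$. Hence $i=j$ and $a\equiv b\not\equiv0\pmod{N_i}$. The weight $\mu$ of $y$ lies in $X_N$, so $N_i\mid\mu_i+a-b$.

By Lemma 1(b), only terms with $N_i\mid r$ survive when (1) is applied to $y$. For such $r$ we have $N_i\nmid a-r$, so $E_i^{(a-r)}y=0$ by minimality. Thus $E_i^{(a)}z=0$, a contradiction. ∎

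In particular, $E_i^{(a)}$ and $F_i^{(a)}$ act as zero on $L(\gamma)$ unless $N_i\mid a$. The next lemma is the Steinberg–Lusztig tensor product theorem (compare [A, F3, N]). We include a proof that covers all types and all roots of unity.

**Lemma 4.** *If $0\le\lambda_i^0<N_i$ for all $i$ and $\gamma\in X_N$, then $L(\lambda^0+\gamma)\cong L(\lambda^0)\otimes L(\gamma)$.*

*Proof.* Let $v$ and $v'$ be the highest weight vectors of the two factors. By Lemma 2, $L(\lambda^0)_{\lambda^0-b\alpha_i}=0$ for $b\ge N_i$.

Let $M$ be the submodule generated by $v\otimes v'$. If $N_i\mid a$ and $y$ is a weight vector, then $F_i^{(a)}(v\otimes y)=q^*v\otimes F_i^{(a)}y$. Hence $v\otimes L(\gamma)\subseteq M$. If $x$ is a weight vector with $x\otimes L(\gamma)\subseteq M$, then induction on $a$ gives $F_i^{(a)}x\otimes L(\gamma)\subseteq M$. So $M$ is the whole tensor product.

Now let $z\neq0$ be a weight vector killed by all $E_i^{(a)}$ with $a>0$. Write $z=\sum z_\mu$ with $z_\mu\in L(\lambda^0)_\mu\otimes L(\gamma)$, and choose $\mu$ maximal with $z_\mu\ne0$. Then $(E_i^{(a)}\otimes1)z_\mu=0$ for all $i$ and $a>0$. Thus $\mu=\lambda^0$ and $z_\mu=v\otimes y$ with $y\neq0$.

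For $N_i\mid a$, the component of $E_i^{(a)}z$ in $v\otimes L(\gamma)$ is $q^*v\otimes E_i^{(a)}y$. So every $E_i^{(a)}$ with $a>0$ kills $y$, and $z$ has weight $\lambda^0+\gamma$. The tensor product is therefore simple. ∎

Lemmas 3 and 4 give, for $\gamma\in X_N$,
$$m_\nu(\lambda^0+\gamma)=m_\nu(\lambda^0)+\sum_{0\ne\eta\in Q_N^+}m_{\nu-\eta}(\lambda^0)\,m_\eta(\gamma).$$
For $\gamma=-\sum N_i\varpi_i$, Lemmas 1(b) and 2 show that $m_\eta(\gamma)>0$ for every $\eta\in Q_N^+$. This proves the first assertion of Theorem C.

If all $c_i(\nu)<N_i$, the sum vanishes. Otherwise take
$$\lambda^0=\sum_i(N_i-1)\varpi_i,\qquad \eta=\sum_i N_i\lfloor c_i(\nu)/N_i\rfloor\alpha_i\ne0.$$
Then $m_{\nu-\eta}(\lambda^0)>0$ by Lemmas 1(c) and 2. This proves the second assertion. ∎

## 5. An arithmetic lemma

The following lemma will rule out periods that are proper divisors of a composite $\ell_i$.

**Lemma 5.** *Let $s$ be a prime and let $1\le n<h$ be integers. Let $(B_1,B_2,\dots)$ be one of the lists*
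$$\text{(I)}\ \ (n,\ n,\ n/3,\ n/2,\ n/5,\ n/6),\qquad\qquad\text{(II)}\ \ (n,\ n/2,\ n).$$
*In case (II) assume $(s,h,n)\ne(2,2,1)$. Then there is an integer $a\in[1,n]$ such that, for every index $b$ of the list, $b(a-h)$ is not congruent modulo $sh$ to an integer in $[1,B_b]$.*

*Proof.* An integer $a\in[1,n]$ fails exactly when
$$1\le ba-jh\le B_b\quad\text{for some } b \text{ and some } j\equiv b\!\!\pmod s .$$
Call such a pair $(b,j)$ an *obstruction*. Since $0<ba<bh$ and $B_b<h$, an obstruction satisfies $0\le j\le b-s$.

**List (II).** The only possible obstructions are $(3,0)$ for $s=3$, and $(2,0)$ and $(3,1)$ for $s=2$. So $a=n$ works unless $s=2$ and $2n\le h<3n$. In that case $n\ge2$ by assumption. Take $a=\lfloor h/3\rfloor<n$. Then $3a\le h$ and $a\ge(2n-2)/3>n/4$, which excludes both obstructions.

**List (I).** An obstruction requires $B_b\ge1$. This implies $b\le n+2$, with equality only for $(b,n)=(4,2)$.

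Suppose $h=n+1$, and take $a=n$. An obstruction would give
$$B_b\ge(b-j)h-b\ge2n+2-b.$$
As $B_b\le n$, this forces $(b,n)=(4,2)$, where the inequality reads $1\ge2$. So $a=n$ works.

From now on assume $h\ge n+2$. For $s\ge7$ there are no obstructions.

*The primes $s=3,5$.* Take $a=\lfloor n/s^2\rfloor+1$.

If $j=0$, then $s\mid b$ and $ba>n/b=B_b$. So let $j\ge1$. If $n<s^2$, then $a=1$ and $ba\le n+2\le jh$. If $n\ge s^2$, then $a\le2n/s^2$. Since $j/b\ge1/4$ for $s=3$ and $j/b=1/6$ for $s=5$, we get $ba<jh$. Thus there is no obstruction.

*The prime $s=2$.* An integer $a$ with
$$n/2<a\le\min(n,h/2)$$
has no obstruction with $j=0$ or $j/b\ge1/2$. The obstruction $(6,2)$ implies the obstruction $(3,1)$. For such $a$ it remains only to exclude $(3,1)$ and $(5,1)$.

* Suppose $h<2n$, so that $n\ge3$. If $n\ge4$, take $a=\lfloor h/2\rfloor\ge(n+1)/2$. Then
$$5a-h>3a-h\ge a-1\ge(n-1)/2>n/3.$$
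If $n=3$, then $h=5$, and we check $a=3$ directly. The residues of $-2b$ modulo $10$ for $b=1,2,3,4$ are $8,6,4,2$. They exceed the respective $B_b$, and $B_5,B_6<1$.

* Suppose $h\ge2n$. Then $a=n$ works unless it has an obstruction $(b,1)$ with $b\in\{3,5\}$. In that case $n\ge b$ and $bn-n/b\le h<bn$. Take instead $a=\lfloor h/b\rfloor$. Then
$$n/2\le n-n/b^2-1<a<n,\qquad ba\le h.$$
For $b=5$ this excludes both obstructions. For $b=3$ it excludes $(3,1)$, and $(5,1)$ is excluded by $5a-h\ge2a-2>n-2>n/5$. ∎

## 6. Proof of Theorem A

By (4), we must show $\operatorname{Per}(\nu)\subseteq\Lambda_\nu$. The idea is that a period must preserve the set on which $m_\nu$ is maximal, and this set is described by a determinant.

### Reduction

The function $m_\nu$ is a product over the connected components of the support of $\nu$. The factors are bounded, nonnegative, not identically zero by Lemma 2, and depend on disjoint sets of coordinates. Maximizing over the other coordinates shows that a period of the product is a period of each factor.

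We may therefore assume that the root system $R$ is finite and irreducible, that $X=\bigoplus\mathbb Z\varpi_j$, and that all $c_j(\nu)>0$. Replacing $q$ by a power, we may also assume $\min d_j=1$.

For a root $\beta$, define $d_\beta$, $q_\beta$, $\ell_\beta$ and the quantum numbers $[\,\cdot\,]_\beta$ as for a simple root of the same length. Put $\rho=\sum\varpi_j$.

### The determinant

Let $\operatorname{Par}(\nu)$ be the set of *partitions* of $\nu$, that is, families $(k_\beta)_{\beta>0}$ of nonnegative integers with $\sum k_\beta\beta=\nu$.

De Concini and Kac [DK, Proposition 1.9] computed the determinant of $\langle\ ,\ \rangle_\lambda$ for an indeterminate parameter $v$. In the PBW bases without divided powers it is, up to a unit of $\mathbb Z[v^{\pm1}]$,
$$\prod_{\beta>0}\prod_{k\ge1}\Big([k]_\beta\,\big[\langle\lambda+\rho,\beta^\vee\rangle-k\big]_\beta\Big)^{|\operatorname{Par}(\nu-k\beta)|}.$$
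The divided power PBW monomials are bases of the integral forms [L1, Theorem 6.7]. Passing to them divides the row and the column indexed by $(k_\beta)$ by $\prod_\beta[k_\beta]_\beta^!$.

The number of partitions of $\nu$ with $k_\beta\ge k$ is $|\operatorname{Par}(\nu-k\beta)|$. So the determinant on the integral forms is, up to a unit,
$$\prod_{(k_\beta)\in\operatorname{Par}(\nu)}\ \prod_{\beta>0}{\langle\lambda+\rho,\beta^\vee\rangle-1\brack k_\beta}_\beta. \tag{5}$$
In particular it is a unit at $\lambda=-\rho$, as also observed in [La].

Formula (5) specializes to any $(K,q)$. Call $\lambda$ *full* if $m_\nu(\lambda)=|\operatorname{Par}(\nu)|$. Equivalently, no factor of (5) vanishes in $K$. Translation by a period preserves the set of full weights.

### Good integers

Fix $i$, and put $n=c_i(\nu)$ and $P=P_i(n)$. Let $g\ge0$ generate the group $\{\gamma_i:\gamma\in\operatorname{Per}(\nu)\}$. By (4), $P\in g\mathbb Z$. We must show $g=P$. **Assume that $g\neq P$.** Then $g>0$.

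Call $u\in\mathbb Z$ *good* if $u\varpi_i-\rho$ is full. The partition of $\nu$ into simple roots contributes the factor ${\lambda_i\brack n}_i$ to (5). So no weight with $1\le\lambda_i+1\le n$ is full, and therefore
$$\text{no good integer is congruent modulo } g \text{ to an element of }[1,n]. \tag{6}$$
Since $0$ is good, it follows that $g>n$.

Let $b_\beta$ be the coefficient of $\alpha_i$ in $\beta$, and $b_\beta^\vee$ the coefficient of $\alpha_i^\vee$ in $\beta^\vee$. Then $d_ib_\beta=d_\beta b_\beta^\vee$. When $q$ is a root of unity, this gives
$$\ell_i\mid\ell_\beta b_\beta,\qquad \ell_\beta\mid\ell_ib_\beta^\vee. \tag{7}$$
By (5), an integer $u$ is good exactly when
$${ub_\beta^\vee-1\brack k_\beta}_\beta\ne0\quad\text{for all partitions of $\nu$ and all $\beta$ with } b_\beta>0. \tag{8}$$
We obtain a contradiction in each of four cases.

### Case 1: $\ell_i=\infty$

By Lemma 1(d), every $u\le0$ is good. This contradicts (6).

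### Case 2: $\ell_i\le n$ and $p=0$

By (7) and Lemma 1(c), every nonpositive multiple of $\ell_i$ is good. The interval $[1-g,\ell_i-g]$ contains such a multiple. This contradicts (6).

### Case 3: $\ell_i\le n$ and $p>0$

Here $N=P/p$ is a scale of $q_i$, and $N\le n<g<P$. A proper divisor of $P$ that is divisible by $\ell_i$ is at most $N$. Hence $\ell_i\nmid g$.

Choose a period $\gamma$ with $\gamma_i=g$. Then $\gamma-\rho$ is full, so ${g-1\brack k_{\alpha_i}}_i\ne0$ for every partition of $\nu$. By Lemma 1(b) with scale $\ell_i$, no partition has $k_{\alpha_i}\equiv-1\pmod{\ell_i}$.

Put $M=\sum_{j\ne i}|a_{ij}|c_j(\nu)$. Using the roots $\alpha_j+t\alpha_i$ with $j\neq i$ and $0\le t\le|a_{ij}|$, we see that $k_{\alpha_i}$ takes every value in $[\max(0,n-M),n]$. Since $n\ge\ell_i$, we conclude that $M<\ell_i$.

Let $\beta\ne\alpha_i$ be a positive root with $b_\beta>0$. Its reflection in $\alpha_i$ is positive, so $b_\beta\le\sum_{j\ne i}|a_{ij}|c_j(\beta)$. With (7), every partition satisfies
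$$k_\beta b_\beta\le M<\ell_i\le\ell_\beta b_\beta .$$
Thus $k_\beta<\ell_\beta$.

Let $u=aN$ be the least multiple of $N$ greater than $g$. Then $a\le p$. We check (8) using Lemma 1(c).

* For $\beta\ne\alpha_i$ it holds because $\ell_\beta\mid ub_\beta^\vee$ and $k_\beta<\ell_\beta$.
* For $\beta=\alpha_i$ it holds because $\lfloor k_{\alpha_i}/N\rfloor\le a-1<p$.

So $u$ is good. But $u-g\in[1,N]\subseteq[1,n]$, contradicting (6).

### Case 4: $n<\ell_i<\infty$

Now $P=\ell_i$. Choose a prime $s$ dividing $\ell_i/g$ and put $h=\ell_i/s$. Then $g\mid h$ and $n<h$.

Suppose $u$ is not good. By (7), $k_\beta\le n/b_\beta<\ell_\beta$ whenever $b_\beta>0$. So Lemma 1(d) gives a root $\beta$ with $b_\beta>0$ and an integer $k$ such that
$$q_\beta^{2(ub_\beta^\vee-k)}=1,\qquad1\le k\le n/b_\beta. \tag{9}$$
Put $b=\max(b_\beta,b_\beta^\vee)$ and $b'=\min(b_\beta,b_\beta^\vee)$.

If $d_\beta\le d_i$, then $q_i$ is a power of $q_\beta$ and $b=b_\beta^\vee$. So $bu\equiv k\pmod{\ell_i}$, with $k\le n/b'$. If $d_\beta=Dd_i$ with $D>1$, then $b=Db_\beta^\vee$. So $bu\equiv Dk\pmod{\ell_i}$, with $Dk\le n/b'$. In both cases,
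$$bu\text{ is congruent modulo }\ell_i=sh\text{ to an integer in }[1,n/b']. \tag{10}$$

Root coefficients are at most $6$, and at most $4$ in types $B$, $C$ and $F_4$. So outside type $G_2$, either $b=b'\le6$ or $(b,b')\in\{(2,1),(4,2)\}$. In type $G_2$ we have $(b,b')\in\{(1,1),(2,2),(3,1)\}$. Thus $n/b'\le B_b$, for list (I) of Lemma 5 outside type $G_2$ and for list (II) in type $G_2$.

Apart from its one excluded case, Lemma 5 gives $a\in[1,n]$ such that $u=a-h$ satisfies none of the congruences (10). This $u$ is good, contradicting (6).

**The excluded case.** Here $R=G_2$, $n=1$, $\ell_i=4$ and $g=h=2$.

By (6), $u=-1$ is not good. In (9) we must have $k=b_\beta=1$, so $q_\beta^{2(b_\beta^\vee+1)}=1$. If $b_\beta^\vee=1$, then $q_i^4=1$, contrary to $\ell_i=4$. Hence $b_\beta^\vee=3$. So $\alpha_i$ is long, $\beta$ is short, and $\ell_\beta\mid4$. By (7), $\ell_\beta=4$.

Let $\alpha_j$ be the short simple root and write $\nu=\alpha_i+c\alpha_j$. The arguments above already prove the theorem for the coordinate $j$. By (4), we can therefore subtract the $j$-component from a period with $\gamma_i=2$. So $2\varpi_i$ is a period.

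Lemma 3, with $N_i=N_j=4$, gives $m_\nu(-4\varpi_j)=0$. On the other hand, $\lambda=2\varpi_i-4\varpi_j$ satisfies $(\lambda-\alpha_i)_j=-1$, so
$$E_iE_j^{(c)}F_j^{(c)}F_i\,v_\lambda={-1\brack c}_j\,[2]_i\,v_\lambda\ne0 .$$
Thus $m_\nu(2\varpi_i-4\varpi_j)\neq0$, a contradiction. This proves Theorem A. ∎

## 7. The remaining statements

**End of the proof of Theorem B.** Assume (2). The set $\Omega$ contains two weights differing by $w_i\alpha_i$. Applying (3) to all translates of $\Omega$ gives $\gamma\in\operatorname{Per}(w_i\alpha_i)$. By Theorem A, $\gamma_i\in P_i(w_i)\mathbb Z$. This proves (1).

For $0\le\eta\le\nu$ we have $\Lambda_\nu\subseteq\Lambda_\eta\subseteq\operatorname{Per}(\eta)$ by (4). Conversely, Theorem A gives $\bigcap_i\operatorname{Per}(c_i(\nu)\alpha_i)=\Lambda_\nu$. ∎

**Proof of the Corollary.** If $p=0$, then $\sigma_l(q)=0$ means $l=o$. If $p>0$, it means $l=op^r$ for some $r\ge0$, and $p\nmid o$. Since $\ell_i=o/\gcd(o,2d_i)$, the largest scale of $q_i$ dividing $l$ is $l/\gcd(o,2d_i)$. Hence $l\in P_i(n)\mathbb Z$ if and only if $n<l/\gcd(o,2d_i)$. Now apply Theorem A. ∎

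**Remark.** Suppose the root system is finite, $p>0$ and $q$ is a root of unity. Then $\Lambda_\nu$ has finite index in $X$, so an element of $\Lambda_\nu$ translates any given pair of weights into the dominant cone. Thus $m_\nu$ gains no further periods when restricted to dominant weights. Theorem A is therefore also exact for finite-dimensional modules, including the rational representations of simply connected semisimple algebraic groups.
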